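# Ferromagnetic Ising Correlations Have No Finite Polynomial Description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mark $k$ spins of a finite Ising ferromagnet and sum out all the others. Which distributions can arise on the marked spins? The problem of characterizing ferromagnetic correlations goes back to Kelly and Sherman [J. Math. Phys. 1968]. Descriptions by finitely many polynomial conditions are known for three spins and for the boundary of a planar graph. For general graphs, the problem has been open for every $k\ge4$.

We prove that no such description exists for $k\ge 20$, even if exponentials and logarithms are allowed. Moreover, no bounded number of hidden spins realizes all these distributions, whereas one hidden spin suffices for $k=4$.

The proof constructs polynomial constraints on the correlations that force a ratio of two free energies to be close to an integer. The same constraints show that, for a fixed number of marked spins, no algorithm decides whether a strict polynomial correlation inequality holds for all finite ferromagnets.

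## 1 Introduction

Much of the rigorous theory of the Ising model rests on correlation inequalities. These are polynomial constraints on a few spins that hold whatever the graph and the couplings. It is natural to ask for a complete list of them, that is, for a description of all the correlations that a ferromagnet can produce.

A *ferromagnet* $G=(V,E,J)$ is a finite graph with couplings $J:E\to\mathbb R_{>0}$ and a set $T\subseteq V$ of *terminals*. Non-edges have coupling $0$, and the vertices outside $T$ are *hidden*. For $\sigma\in\{\pm1\}^T$, let
$$
Z_G(\sigma)=\sum_{s\in\{\pm1\}^V:\ s|_T=\sigma}\exp\Big(\sum_{uv\in E}J_{uv}s_us_v\Big).
$$

**Definition 1.1 (Marginal).** The *marginal* of $G$ is the probability distribution $\mu_G$ proportional to $Z_G$. Two ferromagnets are *equivalent* if they have the same marginal. The set of marginals of all $k$-terminal ferromagnets is denoted $\mathcal M_k$.

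The correlations $\langle\prod_{t\in B}\sigma_t\rangle$, for $B\subseteq T$, are the Fourier coefficients of $\mu_G$. Describing $\mathcal M_k$ is therefore the same as describing the possible correlations of $k$ spins.

### 1.1 Results

The characterization problem was raised in the appendix of [KS68]; see [GP20, Section 1]. Galashin and Pylyavskyy [GP20] solved it for planar graphs with terminals on the outer face, describing the closure of the set of correlation matrices by finitely many polynomial inequalities. Bulatov, Goldberg, Jerrum, Richerby and Živný [BGJRZ17, Section 1] asked which marginals occur on general graphs. They settled $k=3$ and noted that $k=4$ is already hard to describe.

Our main result is that the general problem has no solution of this kind. Recall that a set is *semialgebraic* if it is a finite Boolean combination of sets defined by real polynomial inequalities.

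**Theorem 1.2.** For every $k\ge20$, the set $\mathcal M_k$ is not semialgebraic. It is not even definable in the real exponential field $(\mathbb R,+,\cdot,<,\exp)$.

With a bounded number of hidden spins, the marginals form a semialgebraic set, by the Tarski–Seidenberg theorem. So no such bound is possible, and we obtain this in an explicit form.

**Theorem 1.3.** For every $N\ge1$ there is a $20$-terminal ferromagnet with $3N+2$ hidden spins such that every equivalent ferromagnet has at least $N$ hidden spins.

The situation at zero temperature is quite different. Ground-state energies are minimum terminal cuts, and $2^{2^k}$ vertices always suffice to reproduce them [HKNR98]. Some lower bound on $k$ is also necessary, as the next theorem shows.

**Theorem 1.4.** Every $4$-terminal ferromagnet is equivalent to one with at most one hidden spin. In particular, $\mathcal M_4$ and its closure are semialgebraic.

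A nonnegative external field amounts to one extra terminal fixed to $+1$. Hence Theorems 1.2 and 1.3 also hold for $19$ spins in such a field.

Our negative results concern the distributions that finite ferromagnets realize exactly. We do not prove them for the closure of $\mathcal M_k$, which is the set studied in [BGJRZ17]. We return to this in Section 6.

### 1.2 Techniques and Proof Outline

The first step is to control the shape of an unknown graph through its marginal. Fix two terminals $a,b$ and let $R=T\setminus\{a,b\}$. For $\sigma\in\{\pm1\}^R$, write $\mu_{\alpha\beta}(\sigma)$ for the probability that $a$, $b$ and $R$ have spins $\alpha$, $\beta$ and $\sigma$. Put
$$
\Delta(\sigma)=\mu_{++}(\sigma)\mu_{--}(\sigma)-\mu_{+-}(\sigma)\mu_{-+}(\sigma).
$$
Call $G$ a *chain* if $G-R$ is a path from $a$ to $b$ and no edge has both ends in $R$.

**Proposition 1.5 (Reduction to Chains).** If $\Delta$ is a positive constant, then $G$ is equivalent to a chain with no more hidden spins than $G$.

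In a chain, the terminals of $R$ act as external fields on a path, and a configuration is described by its domain walls. We compare two sums of free energies. If typical configurations have at most $2n$ walls, the second sum is at most $1-\frac1{6n}$ times the first, up to an additive $O(n)$ (Lemma 3.1). The factor does not depend on the couplings, so the marginal certifies a lower bound on $n$.

Other values of the marginal certify an upper bound on $n$. Requiring the two bounds to agree gives a test for integrality.

**Proposition 1.6 (Integrality Test).** For every $L\ge1$ there are an integer $C\ge1$ and a condition $\Phi(\mu,\mathbf r,\mathbf A,\gamma)$, on a distribution $\mu$ of $18L+2$ spins, vectors $\mathbf r,\mathbf A\in\mathbb R^L$ and a real $\gamma$, with the following properties.

1. $\Phi$ is a finite system of polynomial equations and inequalities, with integer coefficients, in the values of $\mu$ and the numbers $e^{r_l},e^{A_l},e^\gamma$. It implies $\gamma\ge1$ and $r_l\ge2C\gamma$ for all $l$.
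2. Let $n\ge1$ be an integer, let $\gamma\ge12n$, and let $r_l\ge2C\gamma$ for all $l$. Then some ferromagnet $G$ with $3n-1$ hidden spins satisfies $\Phi(\mu_G,\mathbf r,n\mathbf r,\gamma)$.
3. If a ferromagnet $G$ with $N$ hidden spins satisfies $\Phi(\mu_G,\mathbf r,\mathbf A,\gamma)$, then there is an integer $1\le n\le N+1$ such that
$$
A_l\ge nr_l/2\quad\text{and}\quad|A_l-nr_l|\le Cn^2\gamma\qquad\text{for all }l.
$$

We prove Proposition 1.5 in Section 2, and Proposition 1.6 in Sections 3 and 4. The case $L=1$ gives the first two theorems.

*Proof of Theorem 1.2.* Since $\mathcal M_{20}$ is a linear image of $\mathcal M_k$, we may take $k=20$. Let $Q$ be the set of reals $\rho$ such that, for every $\epsilon>0$, there are $\mu\in\mathcal M_{20}$, $r$ and $\gamma\le\epsilon r$ satisfying $\Phi(\mu,r,\rho r,\gamma)$.

By part 2, $Q$ contains all positive integers. By part 3, each $\rho\in Q$ lies within $4C\rho^2\epsilon$ of a positive integer, for every $\epsilon>0$. Thus $Q=\{1,2,\dots\}$. If $\mathcal M_{20}$ were definable, then $Q$ would be too, contradicting Wilkie's theorem (Section 1.5). ∎

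*Proof of Theorem 1.3.* Take the ferromagnet of part 2 for $n_0=N+1$, with $\gamma=12n_0$ and $r>2Cn_0^2\gamma$. An equivalent ferromagnet with fewer than $N$ hidden spins would give, by part 3, an integer $n<n_0$ with $(n_0-n)r\le Cn^2\gamma<r$. This is impossible. ∎

### 1.3 Undecidability

In the absence of a finite description, one could still hope for an algorithm that checks any proposed inequality. For strict inequalities there is none.

**Theorem 1.7.** There is a fixed $k$ for which the following problem is undecidable. Given an integer polynomial $P$ in the correlations of $k$ spins, decide whether $P>0$ for every $k$-terminal ferromagnet. It is also undecidable whether $P=0$ for some $k$-terminal ferromagnet.

The test of Proposition 1.6 multiplies several numbers by the same unknown integer. This lets us square integers while keeping track of the error, and so encode Diophantine equations. The proof is in Section 5.

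### 1.4 Related Work

The study of correlation inequalities began with Griffiths [Gri67] and Kelly and Sherman [KS68]. Boel and Kasteleyn [BK78, KB79] analyzed a large class of identities and inequalities, and showed that the inequalities in it are generated by finitely many extremal ones. The planar characterization of [GP20] builds on the total positivity found by Lis [Lis17]. To our knowledge, no $k$ was previously known for which $\mathcal M_k$ is not semialgebraic or needs unboundedly many hidden spins.

It is known that correlation identities can detect the absence of disjoint paths; see [BK78, Lis17] and the recent work of van Engelenburg, Heeney and Lis on Pfaffian relations [EHL26]. Lemma 2.1 is a statement of this type, proved by Percus's two-copy method [Leb74]. Our four-terminal reduction uses the rank-two decomposition of supermodular tensors [ARSZ15] and the four-copy method of Ellis and Monroe [EM75].

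Krauthgamer and Mosenzon [KM23] proved that exact multicommodity-flow sparsifiers need unbounded size. They bound a tradeoff in terms of the number of vertices alone, and exceed the bound with a long path attached to a few terminals. Theorem 1.3 uses the same scheme and graphs of the same shape, with an entropy argument in place of their linear-programming bound.

Encoding Diophantine equations in a discrete family of extremal points is an established route to undecidability, for example for graph densities [HN11].

### 1.5 Preliminaries

Logarithms are natural, and $\mathrm{Ent}$ denotes Shannon entropy. Constants in $O(\cdot)$ depend only on $L$. We use three standard results.

- **Wilkie's theorem** [Wil96]. Every subset of $\mathbb R$ that is first-order definable, with real parameters, in the real exponential field is a finite union of points and intervals.
- **The MRDP theorem** [Mat93]. There is an integer polynomial $p$ for which it is undecidable, given $t$, whether $p(z_1,\dots,z_d)=0$ has a solution in positive integers with $z_1=t$.
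- **The variational principle.** If $c$ is a real function on a finite set and $\xi$ is a random element of that set, then $\mathbb E\,c(\xi)-\mathrm{Ent}(\xi)\ge-\log\sum_xe^{-c(x)}$. Equality holds when the law of $\xi$ is proportional to $e^{-c}$.

## 2 Reduction to Chains (Proof of Proposition 1.5)

**Lemma 2.1.** The following hold for every ferromagnet and all distinct terminals $a,b$.

1. For every $\sigma$ we have $\Delta(\sigma)\ge0$. The inequality is strict if and only if $G-R$ contains an $a$–$b$ path.
2. For distinct $p,q\in R$ we have $\sum_\sigma\sigma_p\sigma_q\Delta(\sigma)\ge0$. The inequality is strict if and only if some $a$–$b$ path in $G-R$ is vertex-disjoint from some $p$–$q$ path in $G$.

*Proof.* In any ferromagnet, the sum $\sum_ss_xs_y\exp(\sum J_{uv}s_us_v)$ is nonnegative, and it is positive exactly when $x$ and $y$ are connected. This follows by expanding the exponential.

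Consider pairs of configurations $s,s'$ that equal $\sigma$ on $R$ and disagree at both $a$ and $b$. Up to a positive constant, $\Delta(\sigma)$ is the sum over these pairs of $s_as_b$ times the product of their weights.

Let $D$ be the set where $s$ and $s'$ disagree. An edge leaving $D$ contributes nothing to the exponent of the product, and every other edge contributes $2J_{uv}s_us_v$. Hence
$$
\Delta(\sigma)=\sum_{\{a,b\}\subseteq D\subseteq V\setminus R}c_D\,Z'_{G-D}(\sigma),
$$
where $Z'$ uses doubled couplings, $c_D\ge0$, and $c_D>0$ exactly when $a$ and $b$ are connected in $G[D]$. This gives part 1. Applying the first paragraph to $G-D$ gives part 2. ∎

The next lemma is proved in the appendix, together with Theorem 1.4.

**Lemma 2.2.**

1. A ferromagnet with at most three terminals is equivalent to one without hidden spins.
2. Suppose that the terminals are $1,2,3,4$ and some connected set of hidden vertices is adjacent to all four. Then there are $g_i,J_j\ge0$ such that
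$$
Z_G(\sigma)\ \propto\ \exp\Big(\sum_{j=2}^4J_j\sigma_1\sigma_j\Big)\cosh\Big(\sum_{i=1}^4g_i\sigma_i\Big).
$$
Moreover, $J_j=0$ unless some $1$–$j$ path is vertex-disjoint from a path joining the other two terminals.

The cosh factor is the contribution of a single hidden spin with couplings $g_1,\dots,g_4$.

*Proof of Proposition 1.5.* By Lemma 2.1, $G-R$ contains an $a$–$b$ path, and

$(*)$ every $a$–$b$ path in $G-R$ meets every path between two distinct vertices of $R$.

In particular, no edge lies inside $R$.

Let $a=u_0,u_1,\dots,u_d=b$ be the vertices common to all $a$–$b$ paths of $G-R$, in their order along such a path. Each inner $u_i$ separates the earlier ones from the later ones in $G-R$. Call the components of $G-R-\{u_0,\dots,u_d\}$ *pieces*. An edge or a piece touches at most two of the $u_i$, and if it touches two, they are consecutive.

We may sum out each piece separately, regarding its neighbors as its terminals. A piece with at most one neighbor in $R$ has at most three neighbors. By Lemma 2.2(1), we can replace it by edges among them.

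Now let $K$ be a piece with at least two neighbors in $R$. By $(*)$, every $a$–$b$ path of $G-R$ meets $K$. So $K$ touches some $u_{i-1}$ and $u_i$, and no edge or other piece joins these two vertices. No vertex of $K$ lies on all $a$–$b$ paths. Menger's theorem therefore gives two internally disjoint $u_{i-1}$–$u_i$ paths $P,P'$ through $K$.

Suppose $K$ has three neighbors in $R$. From each of them, follow a path through $K$ until it first reaches the interior of $P$ or $P'$. Two of the three reach the same path, say $P$. These two terminals are then joined through $K\setminus P'$. Since $P'$ extends to an $a$–$b$ path that meets $K$ only in $P'$, this contradicts $(*)$.

Thus $K$ has exactly two neighbors $p,q$ in $R$. Apply Lemma 2.2(2) with the terminals in the order $u_{i-1},u_i,p,q$. By $(*)$, $J_2=0$. So we can replace $K$ by one vertex coupled to these four, plus edges from $u_{i-1}$ to $p$ and $q$. The new vertex is the only link between $u_{i-1}$ and $u_i$ outside $R$.

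After all replacements, every edge not touching $R$ joins consecutive vertices of a single sequence from $a$ to $b$. All consecutive pairs have positive coupling, since $\Delta>0$. The result is a chain, and the number of hidden spins has not increased. ∎

## 3 A Tradeoff Bound for Chains

Fix $L$, and divide $R$ into groups $R_{jl}$ of six terminals, for $j\in\mathbb Z_3$ and $l\in[L]$. For a chain with path $a=v_0,\dots,v_\ell=b$, set
$$
w_i=2J_{v_{i-1}v_i},\qquad x_{ijl}=\tfrac23\sum_{p\in R_{jl}}J_{v_ip},\qquad X_{jl}=\tfrac12\sum_ix_{ijl}.
$$
A configuration $s=(s_0,\dots,s_\ell)$ has a *wall* at $i$ if $s_{i-1}\ne s_i$. A vector $h\in\mathbb R^{\mathbb Z_3\times[L]}$ defines fields $H_i(h)=\frac12\sum_{j,l}h_{jl}x_{ijl}$ and two functions
$$
\mathrm{val}_h(s)=\sum_is_iH_i(h)-\sum_{\text{walls }i}w_i,
$$
$$
\mathrm{cost}_h(s)=\sum_{j,l}|h_{jl}|X_{jl}-\mathrm{val}_h(s)=\sum_{\text{walls }i}w_i+\sum_{i,j,l:\ s_ih_{jl}<0}|h_{jl}|\,x_{ijl}.
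$$
We call the last sum the *penalty* of $s$.

For each $j\in\mathbb Z_3$ we use two vectors, both constant on each row.

- $\phi^j$ equals $3$ on row $j$ and $-3$ on the other rows.
- $\tau^j$ equals $0$, $1$, $-1$ on rows $j$, $j+1$, $j+2$, respectively.

Let $(\alpha_0,\alpha_1,\alpha_2)=(+,-,-)$, and define
$$
S_j=-\log\sum_{s:\ s_0=s_\ell=\alpha_j}e^{-\mathrm{cost}_{\phi^j}(s)},\qquad S'_j=-\log\sum_se^{-\mathrm{cost}_{\tau^j}(s)}.
$$
Let $\mathbb P_j$ be the distribution proportional to the terms of the first sum.

**Lemma 3.1 (Tradeoff Bound).** Suppose that $\sum_ie^{-w_i}\le\frac12$. Let $n\ge1$ be such that, under each $\mathbb P_j$, there are at most $2n$ walls with probability at least $\frac12$. Then
$$
\sum_jS'_j\le\Big(1-\frac1{6n}\Big)\sum_jS_j+O(n).
$$

*Proof.* We take three independent samples $s^j\sim\mathbb P_j$ and reuse some of their walls to build configurations for the vectors $\tau^j$.

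**Fixing the order of the walls.** List the walls of all three samples as pairs (position, sample), in lexicographic order: $(i_1,j_1),\dots,(i_m,j_m)$. With probability at least $\frac18$ we have $m\le6n$. So some word $(j_1,\dots,j_m)$ of length at most $6n$ has probability $e^{-O(n)}$. From now on we condition on this word. The positions $i_1\le\dots\le i_m$ then determine the three samples.

Put $i_0=0$ and $i_{m+1}=\ell+1$, and let $I_t=\{i:i_t\le i<i_{t+1}\}$ for $0\le t\le m$. These intervals may be empty. On $I_t$, the three samples equal a deterministic triple $\lambda_t$. Here $\lambda_0=\lambda_m=(+,-,-)$, and $\lambda_t$ differs from $\lambda_{t-1}$ only in coordinate $j_t$.

Call $t$ *pure of color $j$* if coordinate $j$ is the only plus in $\lambda_t$. Let $M$ be the sum of the $x_{ijl}$ for which the index $t$ with $i\in I_t$ is not pure of color $j$. Each such term appears with coefficient $3$ in the penalty of at least one sample.

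Define
$$
y_t=\mathbb E\,w_{i_t}-\mathrm{Ent}(i_t\mid i_1,\dots,i_{t-1}).
$$
The variational principle gives $y_t\ge-\log\sum_ie^{-w_i}\ge0$. Its equality case, applied to the conditioned triple, and the chain rule for entropy give
$$
\sum_ty_t+3\,\mathbb EM\le\sum_jS_j+O(n).\tag{1}
$$

**Building a configuration.** Fix deterministic signs $\eta_0,\dots,\eta_m$ and let $\Theta=\{t:\eta_{t-1}\ne\eta_t\}$. Let $s$ be the random configuration equal to $\eta_t$ on $I_t$. We claim that
$$
S'_j\le\sum_{t\in\Theta}y_t+\mathbb E[\text{penalty of $s$ under }\tau^j]+\log2.\tag{2}
$$

Indeed, $s$ starts at $\eta_0$ and changes sign at the positions $(i_t)_{t\in\Theta}$, counted with multiplicity. For any weakly increasing tuple of $|\Theta|$ positions, let $c$ be the sum of their weights $w_i$ plus the penalty of the resulting configuration. The configuration determines the multiplicity of each position modulo $2$. Therefore
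$$
\sum_{\text{tuples}}e^{-c}\le e^{-S'_j}\prod_i(1-e^{-2w_i})^{-1}\le2e^{-S'_j}.
$$
Also $\mathrm{Ent}((i_t)_{t\in\Theta})\ge\sum_{t\in\Theta}\mathrm{Ent}(i_t\mid i_1,\dots,i_{t-1})$. The variational principle now gives (2).

**Choosing the signs.** Every pure index is even, since each step changes the parity of the number of pluses. Whenever two consecutive pure indices $t<t'$ have different colors, choose $u\in(t,t']$ minimizing $y_u$, and call $u$ a *boundary*. Extend the coloring to all of $0,\dots,m$ so that $u-1$ and $u$ have different colors exactly when $u$ is a boundary.

Let $z_1,\dots,z_q$ be the values $y_u$ at the boundaries, in order. Each was the minimum over its own interval of at least two indices, so
$$
q\le3n\qquad\text{and}\qquad2\sum_cz_c\le\sum_ty_t.
$$

For $\tau^j$, give sign $+$ to color $j+1$ and sign $-$ to color $j+2$. A maximal run of color $j$ copies the sign of the neighboring run across its heavier boundary. A run with only one boundary copies its only neighbor. If $q=0$, the single run takes any constant sign when it has color $j$.

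A boundary between two colors is a sign change for $\tau^j$ when $j$ is the third color. Every other sign change is at the lighter boundary of an inner run of color $j$. So for $q\ge1$, the three sums $\sum_{t\in\Theta}y_t$ total at most
$$
\sum_cz_c+\sum_{c<q}\min(z_c,z_{c+1})\le2\sum_cz_c-\max_cz_c\le\Big(2-\frac1q\Big)\sum_cz_c\le\Big(1-\frac1{6n}\Big)\sum_ty_t.
$$
For the first inequality, fix a position of the maximum and bound each minimum by the entry farther from that position. For $q=0$ there are no sign changes, and the final bound holds trivially.

If $i\in I_t$ and $t$ is pure of color $j$, then $x_{ijl}$ appears in none of the three new penalties. Every other term appears in at most two, with coefficient $1$. The penalties thus total at most $2M\le(1-\frac1{6n})\,3M$. Summing (2) over $j$ and applying (1) proves the lemma. ∎

## 4 The Integrality Test (Proof of Proposition 1.6)

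### 4.1 The conditions

For $h$ with integer entries in $[-3,3]$, let $\Sigma_h$ be the set of $\sigma\in\{\pm1\}^R$ whose sum over each $R_{jl}$ is $2h_{jl}$. When $\Delta$ is a positive constant, put
$$
F_{\alpha\beta}(h)=\max_{\sigma\in\Sigma_h}\log\frac{\mu_{\alpha\beta}(\sigma)}{\sqrt\Delta}.
$$
Define $F(h)$ in the same way, with $\sum_{\alpha,\beta}\mu_{\alpha\beta}(\sigma)$ in the numerator.

Write $W=\sum_lr_l$ and $A=\sum_lA_l$. Let $\mathbf e^{jl}$ be the unit vectors and $\mathbf 3$ the all-$3$ vector. Let $\kappa^{jl}$ be $\tau^{j-1}$ with column $l$ set to zero. The condition $\Phi$ consists of the following, for all $j$ and $l$.

- **(C0)** $\mu>0$, $\Delta$ is a positive constant, $\gamma\ge1$, and $A_l\ge r_l\ge2C\gamma$.
- **(C1)** $F_{+-}(0)\le-\gamma$.
- **(C2)** $F(\mathbf e^{jl})\le A_l+\gamma$ and $F(\mathbf 3)\ge9A$.
- **(C3)** $F_{\alpha_j\alpha_j}(\phi^j)\ge7A$.
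- **(C4)** $\sum_jF(\tau^j)\le W+\gamma$.
- **(C5)** $F_{+-}(\kappa^{jl})+F_{-+}(\kappa^{jl})\le\gamma-2r_l$.

To keep the coefficients integral, we impose $\gamma\ge1$ in the slightly stronger form $e^\gamma\ge3$. Lower bounds on $F$ occur only where $\Sigma_h$ is a singleton. So exponentiating and squaring turns the list into a polynomial system, which proves part 1.

For a chain, let $Y_{\alpha\beta}(h)$ be the sum of $e^{\mathrm{val}_h(s)}$ over configurations with $s_0=\alpha$ and $s_\ell=\beta$. Let $Y(h)$ be the unrestricted sum.

Up to a factor independent of $\sigma$, the matrix $(\mu_{\alpha\beta}(\sigma))$ is a product of diagonal field matrices of determinant $1$ and of the matrices $\left(\begin{smallmatrix}1&e^{-w_i}\\e^{-w_i}&1\end{smallmatrix}\right)$. Hence $\Delta$ is a positive constant. Put $\delta=-\frac12\sum_i\log(1-e^{-2w_i})\ge0$.

The field that $\sigma$ exerts on $v_i$ averages to $H_i(h)$ over $\Sigma_h$, and a log-partition function is convex in the fields. Therefore
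$$
\log Y_{\alpha\beta}(h)+\delta\le F_{\alpha\beta}(h),\qquad\log Y(h)+\delta\le F(h).\tag{3}
$$
Equality holds if all entries of $h$ are $\pm3$. It holds for every $h$ if the six terminals of each group have identical couplings. Note also that $\delta\le1$ whenever $\sum_ie^{-w_i}\le\frac12$.

### 4.2 Every integer passes the test

Take $\ell=3n$ and $w_i=W$ for all $i$. Let $d_i\in\{1,2\}$ be the degree of $v_i$ in the path. Join $v_i$ to every terminal of $R_{jl}$, for $j\equiv i\pmod3$ and all $l$, with coupling $d_ir_l/4$. Then $x_{ijl}=d_ir_l$ for $j\equiv i$, all other $x_{ijl}$ vanish, and $X_{jl}=nr_l=A_l$.

Condition (C0) holds. Since $W\ge24n$, we have $\delta\le1$. There are $2^{3n+1}$ configurations, so by (3) each $F$ exceeds the corresponding maximum of $\mathrm{val}$ by an amount between $0$ and $4n$. This gives (C1) and (C2).

For (C3), take the configuration that is $+$ exactly at the positions $i\equiv j$. It has no penalty and $2n$ walls, so its value is $9A-2nW=7A$.

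For (C4), let $c_i$ be the entry of $\tau^j$ in row $i\bmod3$. Then
$$
\mathrm{val}_{\tau^j}(s)=W\sum_{i=1}^{\ell}\Big(\frac{c_{i-1}s_{i-1}+c_is_i}2-\mathbf 1[s_{i-1}\ne s_i]\Big).
$$
The nonzero $c_i$ alternate in sign. So the edges between two consecutive positions with $c_i\ne0$ contribute at most $0$ in total. For $j\ne0$, this covers the whole path. For $j=0$, the first and last edges remain, and they contribute at most $Ws_0/2$ and $-Ws_\ell/2$. Thus
$$
\mathrm{val}_{\tau^j}(s)\le\mathbf 1[j=0]\cdot W(s_0-s_\ell)/2,\tag{4}
$$
and (C4) follows.

The value under $\kappa^{jl}$ is given by the same formula for $\tau^{j-1}$, with $W-r_l$ in place of $W$, minus $r_l$ for each wall. A configuration with $s_0\ne s_\ell$ has a wall. The bounds (4) for the boundary conditions $(+,-)$ and $(-,+)$ cancel, so the two maxima sum to at most $-2r_l$. This gives (C5) and proves part 2.

### 4.3 Only near-integers pass the test

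Suppose that $\Phi$ holds. By Proposition 1.5, we may assume that $G$ is a chain with $\ell\le N+1$. None of the implicit constants below depends on $C$.

**Free energies.** By (C1) and (3), $\sum_ie^{-w_i}\le Y_{+-}(0)\le1/e$. Hence $\delta\le1$ and $Y(0)=2\prod_i(1+e^{-w_i})\le3$.

The all-plus configuration and (C2) give $X_{jl}\le A_l+\gamma$. On the other hand, $Y(\mathbf 3)\le Y(0)\exp(3\sum X_{jl})$, so (C2) also gives $\sum_{j,l}X_{jl}\ge3A-1$. Together these imply $X_{jl}=A_l+O(\gamma)$. Conditions (C3) and (C4) now give
$$
S_j\le2A+O(\gamma),\qquad\sum_jS'_j\ge6A-W-O(\gamma).\tag{5}
$$

**Counting walls.** Fix $j$ and $l$. Write $\kappa=\kappa^{jl}$ and $B_i=\sum_{i'\ge i}H_{i'}(\kappa)$. Then
$$
B_0=\sum_{l'\ne l}(X_{jl'}-X_{j+1,l'})=O(\gamma),\qquad \sum_is_iH_i(\kappa)=s_0B_0+\sum_{i\ge1}(s_i-s_{i-1})B_i.
$$
Let $U_\pm=\sum_{i\ge1}e^{-w_i\pm2B_i}$. The configurations with one wall show that $Y_{-+}(\kappa)\ge e^{-B_0}U_+$ and $Y_{+-}(\kappa)\ge e^{B_0}U_-$. By (C5) and (3),
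$$
U_+U_-\le e^{\gamma-2r_l}.
$$

A configuration with $2t$ walls has $t$ walls of each orientation. So those with a given $s_0$ contribute at most $e^{|B_0|}(U_+U_-)^t$ to $Y(\kappa)$. Each nonzero entry of $\kappa$ has the sign of the corresponding entry of $\phi^j$ and a smaller absolute value. Hence
$$
\mathrm{cost}_{\phi^j}(s)\ge\mathrm{cost}_\kappa(s)=2(A-A_l)-\mathrm{val}_\kappa(s)+O(\gamma).
$$
Combining these facts with (5), we get a constant $C_0$ such that, for all $j$, $l$ and $t\ge1$,
$$
\mathbb P_j(2t\text{ walls})\le\exp\big(2A_l-2t(r_l-C_0\gamma)\big).\tag{6}
$$

Assume $C\ge C_0+1$, and define
$$
n_1=\Big\lfloor\min_l\frac{A_l}{r_l-(C_0+1)\gamma}\Big\rfloor,\qquad n=\min(n_1,\ell).
$$
By (C0), we have $1\le n\le N+1$, and for every $l$,
$$
A_l\ge n\big(r_l-(C_0+1)\gamma\big)\ge nr_l/2.\tag{7}
$$

For $t>n_1$, inequality (6) with the minimizing $l$ gives $\mathbb P_j(2t\text{ walls})\le e^{-2t}$. Under $\mathbb P_j$ the number of walls is even and at most $\ell$. It is therefore at most $2n$ with probability at least $\frac12$.

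**Applying the tradeoff.** Lemma 3.1 and (5) give
$$
6A-W-O(\gamma)\le\Big(1-\frac1{6n}\Big)6A+O(\gamma+n),
$$
so $A\le nW+O(n^2\gamma)$. Subtracting the first bound in (7) for all $l'\ne l$ yields $A_l\le nr_l+O(n^2\gamma)$. With (7), this proves part 3 once $C$ is large enough. ∎

## 5 Undecidability (Proof of Theorem 1.7)

Take the equation from the MRDP theorem, and move terms so that both sides have nonnegative coefficients. Introduce a variable for each intermediate sum and product, and express products through $2xy=(x+y)^2-x^2-y^2$. This gives a fixed system of equations with integer coefficients, each of the form
$$
c+\sum_{i=1}^d(c_iz_i+c'_iz_i^2)=0.\tag{8}
$$
Given $t$, it is undecidable whether this system has a solution in positive integers with $z_1=t$. Let the integer $\Gamma\ge1$ bound $\sum_i(|c_i|+|c'_i|)$ in every equation.

Use Proposition 1.6 with $L=5$. Our unknowns are marginals $\mu_i\in\mathcal M_{92}$ and reals $u,\gamma,U_i,V_i,B_{i0},\dots,B_{i3}$, for $i\in[d]$. For each $i$, impose
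$$
\Phi\big(\mu_i,\ (u,U_i,B_{i0},B_{i1},B_{i2}),\ (U_i,V_i,B_{i1},B_{i2},B_{i3}),\ \gamma\big),
$$
together with $B_{i0}=2C\gamma$ and $8\Gamma B_{i3}<u$. Also impose $U_1=tu$, and $cu+\sum_i(c_iU_i+c'_iV_i)=0$ for each equation (8).

**Claim 5.1.** These constraints are satisfiable if and only if (8) has a solution in positive integers with $z_1=t$.

*Proof.* Given a solution, take $\gamma=12\max_iz_i$, $B_{ij}=2C\gamma z_i^j$, $U_i=z_iu$ and $V_i=z_i^2u$, with $u$ sufficiently large. Part 2 of the proposition supplies the marginals.

Conversely, suppose the constraints hold, and let $n_i$ be the integer from part 3. Its first inequality, used three times, gives $B_{i3}\ge Cn_i^3\gamma/4$. Its second inequality bounds both $|U_i-n_iu|$ and $|V_i-n_iU_i|$ by $Cn_i^2\gamma$. Therefore
$$
\max\big(|U_i-n_iu|,\ |V_i-n_i^2u|\big)\le2Cn_i^3\gamma\le8B_{i3}<u/\Gamma.
$$
At $z_i=n_i$, the left side of each equation (8) is thus an integer of absolute value less than $1$, so it vanishes. In the same way, $n_1=t$. ∎

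It remains to express the constraints by one polynomial in the correlations. Replace each real unknown by its exponential, a positive variable. The constraints become polynomial, and neither their number nor the number of variables depends on $t$. With a new variable $y$ for each inequality, replace $f\ge0$ by $f=y^2$ and $f>0$ by $fy^2=1$.

Give each $\mu_i$ its own block of $92$ terminals. Give each real variable two further pairs of terminals, and substitute for it
$$
\frac\rho{1-\rho}-\frac{\rho'}{1-\rho'},
$$
where $\rho,\rho'\in[0,1)$ are the correlations of those pairs. The total number $k$ of terminals is fixed.

Every $k$-terminal ferromagnet assigns values to all the unknowns, and its marginal on each block lies in $\mathcal M_{92}$. Conversely, every assignment comes from a disjoint union, because a single edge or non-edge realizes any correlation in $[0,1)$.

Clear denominators and let $P_t$ be the sum of the squares of all the equations. Then $P_t\ge0$, and by Claim 5.1 it vanishes for some ferromagnet exactly when (8) is solvable with $z_1=t$. Both statements of the theorem follow. ∎

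## 6 Future Directions

**Direction 1.** *Decide whether the closure of $\mathcal M_k$ is semialgebraic, and whether non-strict correlation inequalities are decidable.*

Proposition 1.5 needs $\Delta$ to be exactly constant. A stable version, with an error bound independent of the size of the graph, would extend Theorem 1.2 to the closure.

**Direction 2.** *Determine whether membership of a single rational distribution is decidable.*

This question is raised for the closure in [BGJRZ17]. Theorem 1.4 and Tarski's decision procedure answer it positively for $k=4$. Theorem 1.7 does not answer it for large $k$, since there the distribution is itself an unknown.

**Direction 3.** *Find the least $k$ for which $\mathcal M_k$ is not semialgebraic.*

Our results place it between $5$ and $20$. We also do not know whether Theorem 1.2 holds when only two-point correlations are recorded.

## A Proofs of Lemma 2.2 and Theorem 1.4

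*Proof of Lemma 2.2.* The function $\log Z_G$ is invariant under flipping all spins. With at most three terminals, it is therefore a constant plus pair terms. The coefficient of $\sigma_a\sigma_b$ has the sign of $\Delta$, which is nonnegative by Lemma 2.1(1). This proves part 1. We prove part 2 in three steps.

**The form of $Z$.** By Lemma 2.1(1), $\Delta>0$ for every pair of terminals. Consider the $2\times2$ matrices $A=Z(+,\cdot,\cdot,+)$ and $B=Z(+,\cdot,\cdot,-)$. Both have positive determinant, and their entrywise ratio $\rho=A/B$ is strictly increasing in both indices.

The quadratic $\det(A-\lambda B)$ is positive at $0$ and for large $\lambda$. It is negative at $\rho_{--}$ and at $\rho_{++}$, because there one diagonal entry vanishes and the off-diagonal entries have the same sign. So it has roots $0<\lambda_0<\rho_{--}$ and $\lambda_1>\rho_{++}$.

The matrices $P=A-\lambda_0B$ and $Q=\lambda_1B-A$ have positive entries and rank one, and
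$$
(\lambda_1-\lambda_0)B=P+Q,\qquad(\lambda_1-\lambda_0)A=\lambda_1P+\lambda_0Q.
$$
Hence $Z(+,\sigma_2,\sigma_3,\sigma_4)=e^f+e^{f'}$ for two affine functions $f,f'$. Since $P/Q=(\rho-\lambda_0)/(\lambda_1-\rho)$ and $\lambda_1>\lambda_0$, the difference $f-f'$ is strictly increasing in each variable.

Write $e^f+e^{f'}=2e^{(f+f')/2}\cosh\frac{f-f'}2$ and use the flip symmetry. This gives the stated form, with $g_2,g_3,g_4>0$ and with $g_1,J_2,J_3,J_4$ real.

**The signs of the $J_j$.** For $(a,b)=(3,4)$, this form gives
$$
\Delta\ \propto\ e^{2J_2\sigma_1\sigma_2}\sinh(2g_3)\sinh(2g_4).
$$
By Lemma 2.1(2), $J_2\ge0$, with equality unless there are disjoint $1$–$2$ and $3$–$4$ paths. The same argument applies to $J_3$ and $J_4$.

**The sign of $g_1$.** Let
$$
\Pi_+=Z({-}{+}{+}{+})\,Z({+}{-}{+}{+})\,Z({+}{+}{-}{+})\,Z({+}{+}{+}{-}),
$$
$$
\Pi_-=Z({+}{+}{+}{+})\,Z({+}{+}{-}{-})\,Z({+}{-}{+}{-})\,Z({+}{-}{-}{+}).
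$$
The pair terms cancel in both products. The identity $2\cosh x\cosh y=\cosh(x+y)+\cosh(x-y)$ then shows that $\Pi_+-\Pi_-$ is a positive multiple of $\prod_i\sinh(2g_i)$. It suffices to prove $\Pi_+\ge\Pi_-$.

Each product is a sum over four copies of $G$. Vertex $v$ carries a vector $\xi_v\in\{\pm1\}^4$, and the weight is $\exp(\sum J_{uv}\langle\xi_u,\xi_v\rangle)$. In both products, the four terminal vectors form an orthogonal basis. Let $c_v$ be the coordinate vector of $\xi_v$ in that basis.

The weight becomes $\exp(4\sum J_{uv}\langle c_u,c_v\rangle)$, and terminal $i$ carries the unit vector $e_i$. In $\Pi_\pm$, each hidden vector ranges over
$$
\Omega_\pm=\{e_i,-e_i:i\in[4]\}\ \cup\ \{\epsilon/2:\epsilon\in\{-1,1\}^4,\ \epsilon_1\epsilon_2\epsilon_3\epsilon_4=\pm1\}.
$$
Every monomial has a nonnegative sum over $\Omega_+$: this is clear for the first part, and the sign vectors in the second part form a group. Its sum over $\Omega_-$ has the same absolute value, because negating one coordinate maps $\Omega_+$ onto $\Omega_-$. Expanding the exponential and comparing terms gives $\Pi_+\ge\Pi_-$. ∎

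*Proof of Theorem 1.4.* If some component of $G-T$ is adjacent to all four terminals, apply Lemma 2.2(2) to $G$. Otherwise, apply Lemma 2.2(1) to each component. In both cases, at most one hidden spin remains.

Thus $\mathcal M_4$ is the image of $(0,1]^{10}$ under a rational map in the variables $e^{-2J_{uv}}$ of the complete graph on five vertices. By the Tarski–Seidenberg theorem, this set and its closure are semialgebraic. ∎
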